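\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\NE}{\overline{NE}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newenvironment{stm}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}
\newenvironment{exm}[1]{\par\medskip\noindent{\bf #1.}\ }{\par\medskip}

\title{Sharp bounds for the Picard number of Fano 3-folds without small extremal rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a $\QQ$-factorial terminal Fano 3-fold $X$ with no small extremal ray. If $X$ has no contraction onto a curve or a surface, Nikulin proved that $\rho(X)\le 7$. We show that the optimal bound is $3$. With no condition on such contractions, the optimal bound is $10$, and $\rho(X)\ge 7$ forces $X$ to be the product of $\PP^1$ and a non-singular del Pezzo surface.
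\end{abstract}

\maketitle

\section*{INTRODUCTION}

All varieties are complex. In this paper a \emph{Fano 3-fold} is a normal projective 3-fold $X$ with isolated log terminal singularities and ample $-K_X$. Terminal 3-fold singularities are isolated, so they are included.

Every face $\sigma$ of the Mori cone $\NE(X)$ has a contraction. The dimension of its image is the \emph{Kodaira dimension} $\kappa(\sigma)$. Let $X$ be $\QQ$-factorial and let $R$ be an extremal ray with $\kappa(R)=3$. Then $R$ is either \emph{small}, or it contracts a prime divisor $D(R)$ to a point (\emph{type (I)}) or onto a curve (\emph{type (II)}). In the last case $f_R$ denotes a general fiber of $D(R)$.

Nikulin \cite{N} proved that a $\QQ$-factorial terminal Fano 3-fold with no small ray and no face of Kodaira dimension 1 or 2 has Picard number $\rho(X)\le 7$. Our first result gives the exact bound.

\begin{stm}{Basic Theorem 1}
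Suppose that a $\QQ$-factorial Fano 3-fold $X$ has no small extremal ray and no face of Kodaira dimension 1 or 2.

(1) We have $\rho(X)\le 3$.

(2) If $\rho(X)=3$, then $X$ has exactly three extremal rays, all of type (II). They can be numbered $R_i$, $i\in\mathbb Z/3$, so that $D(R_{i+1})\cdot R_i>0$ and $D(R_i)\cdot R_{i+1}=0$.

(3) There is such an $X$ with $\rho(X)=3$ and with terminal singularities.
\end{stm}

The second result removes the condition on faces.

\begin{stm}{Basic Theorem 2}
Suppose that a $\QQ$-factorial Fano 3-fold $X$ has no small extremal ray.

(1) We have $\rho(X)\le 10$.

(2) If $X$ is terminal and $\rho(X)\ge 7$, then $X\simeq S\times\PP^1$, where $S$ is a non-singular del Pezzo surface of degree $11-\rho(X)$.

(3) If $X$ is terminal and $\rho(X)=6$, then either $X$ is such a product, or $X$ is a double cover of $S\times \PP^1$ of one of two kinds:

\quad (a) $S$ is a del Pezzo surface of degree 1 with four nodes, and the branch divisor consists of two fibers $S\times\{t\}$;

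\quad (b) $S$ is a del Pezzo surface of degree 2 with three nodes, and the branch divisor has numerical class $(-K_S,2)$.

All cases in (2) and (3) occur. In particular, the bound in (1) is attained.
\end{stm}

\begin{proof}[Proofs]
See Section 5 of Chapter 2.
\end{proof}

\begin{stm}{Corollary}
Let $X$ be a $\QQ$-factorial terminal Fano 3-fold. If $\rho(X)\ge4$, then $X$ has a small extremal ray or a contraction onto a curve or a surface. If $X$ is singular and $\rho(X)\ge 7$, then $X$ has a small extremal ray. Neither 4 nor 7 can be lowered.
\end{stm}

For non-singular $X$, Basic Theorem 2 belongs to the classification of Mori and Mukai \cite{MM1}; there every $X$ with $\rho(X)\ge6$ is a product. The bound 10 extends to Gorenstein terminal Fano 3-folds by smoothing \cite{Na}, \cite{JR}. Della Noce \cite{D}, following Casagrande \cite{C}, proved it for $\QQ$-factorial Gorenstein Fano 3-folds with isolated canonical singularities. All these results require $K_X$ to be Cartier. For arbitrary Cartier index, Liu \cite{L} bounds $\rho(X)$ in terms of the index, the discrepancies and $c_1c_2$. Our bounds do not depend on the index.

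Section 4 of Chapter 2 shows that the remaining hypotheses are needed. If non-isolated log terminal singularities are allowed in Basic Theorem 1, then $\rho$ is unbounded. If small rays are allowed, then Basic Theorems 1(1) and 2(2) both fail. We do not know whether $\rho\le10$ remains true for $\QQ$-factorial terminal Fano 3-folds with small rays.

We use Nikulin's description of pairs of divisorial rays, but not his diagram method. Instead we determine the Mori cone completely for $\rho=3$, and show that no 3-fold with $\rho=4$ in the same class can be contracted to the resulting triangle. It is important to do this without $\QQ$-factoriality, since the result then yields a conic bundle whenever $\rho\ge6$. From the conic bundle we construct a finite morphism to $S\times\PP^1$ and compute its degree. Our study of conic bundles is modelled on \cite{MM2}. The idea of reaching a finite morphism to a product through the spans of curves lying in divisors comes from \cite{C} and \cite{D}.

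\section*{CHAPTER 1. DIVISORIAL EXTREMAL RAYS}

In this chapter $X$ is a Fano 3-fold, not necessarily $\QQ$-factorial. For $\QQ$-factorial terminal $X$, most of what follows is in \cite[2.2.2--2.2.7, 2.3.2, 2.3.3, 2.5.6 and the proof of 2.5.8]{N}. We give proofs because we need the wider setting.

We use the cone, contraction and base point free theorems \cite[Chapter 3]{KM} in the following form. The cone $\NE(X)$ is rational polyhedral, and nef $\QQ$-divisors are semiample. Let $\varphi\colon X\to Y$ be the contraction of a face $\sigma$. A $\QQ$-Cartier divisor vanishing on $\sigma$ is $\QQ$-linearly equivalent to a pull-back from $Y$. Thus $\rho(Y)=\operatorname{codim}\sigma$, and the faces of $\NE(Y)$ correspond to the faces containing $\sigma$. If a nef divisor $H$ cuts out $\sigma$, then $\kappa(\sigma)$ is the largest $j$ with $H^j\not\equiv0$. Note that
\begin{equation}\tag{1.1}
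\operatorname{codim}\sigma\ge2\quad\Longrightarrow\quad\kappa(\sigma)\ge2 .
\end{equation}
If $H$ is nef and big and $P\not\equiv0$ is nef, then $H^2\cdot P>0$. We also use the negativity lemma \cite[3.39]{KM}: a non-zero effective $\QQ$-Cartier divisor which is exceptional for a birational contraction is negative on some contracted curve.

A \emph{ray} always means an extremal ray. We call a ray $R$ \emph{divisorial} if $\kappa(R)=3$ and its contraction contracts a $\QQ$-Cartier prime divisor $D=D(R)$. Then $D\cdot R<0$, so $D$ is the whole exceptional locus. Let $N(D)\subset N_1(X)$ be the span of the curves in $D$. It is the line spanned by $R$ for type (I), and a plane containing $R$ for type (II).

\begin{stm}{Lemma 1.1}
Let $R$ have type (II), with contraction $\varphi\colon X\to Y$ and divisor $D$.

(1) The curve $f_R\simeq\PP^1$ lies in the non-singular locus of $X$, and $K_X\cdot f_R=D\cdot f_R=-1$. The 3-fold $Y$ is non-singular at a general point of $\varphi(D)$.

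(2) The form $(x,y)\mapsto x\cdot y\cdot D$ on $N^1(X)$ depends only on the restrictions $x|_D$, $y|_D$ of $x,y$ to $N(D)$. On the plane of these restrictions it has signature $(1,1)$. One of its two isotropic lines consists of the classes vanishing on $R$.
\end{stm}

\begin{proof}
Let $H$ be a general hyperplane section of $Y$. The surface $\varphi^{-1}(H)$ avoids the singular points of $X$ and is non-singular. Its canonical class is negative on the curves contracted by $\varphi$. So these are disjoint $(-1)$-curves, and $H$ is non-singular at their images. This gives (1). For (2), note that $(\varphi^*H)^2\cdot D=0$ and $\varphi^*H\cdot(-K_X)\cdot D>0$.
\end{proof}

In particular, every $\QQ$-Cartier Weil divisor has integral degree on $f_R$. From now on we assume the following condition. For $\QQ$-factorial $X$ it says that there are no small rays.

\medskip
(D) \emph{Every ray of Kodaira dimension 3 is divisorial.}
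\medskip

Let $D=D(R)$. By (D), any ray on which $D$ is negative is divisorial with divisor $D$. A plane contains at most two rays, so there are one or two such rays. Let $\sigma(D)$ be their sum. If there are two, both have type (II), and we call $D$ \emph{double}. This is the type $\mathfrak B_2$ of \cite{N}.

\begin{stm}{Lemma 1.2}
The cone $\sigma(D)$ is a face. Its contraction $\varphi\colon X\to Y$ is birational with exceptional locus $D$, and $Y$ is a Fano 3-fold.
\end{stm}

\begin{proof}
Choose $a>0$ with $(-K_X+aD)\cdot R=0$; for type (II) we have $a=1$. The big divisor $-K_X+aD$ vanishes on the rays of $\sigma(D)$ and is positive on all other rays. So it is the pull-back of an ample divisor, which must be $-K_Y$. Since $a>0$, $Y$ is log terminal. The exceptional locus is $D$ because $D$ is negative on $\sigma(D)\setminus\{0\}$. The singularities of $Y$ are isolated by Lemma 1.1.
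\end{proof}

For different divisorial rays $Q,R$ we write
\[
Q\to R\qquad\text{if}\qquad R\subset N(D(Q)).
\]
Then $Q$ has type (II), and every curve in $D(Q)$ belongs to $Q+R$. \emph{At most one arrow starts at each ray.} We shall often use that two different $\QQ$-Cartier prime divisors which meet do so along a curve.

\begin{stm}{Lemma 1.3}
Let $Q\ne R$ be divisorial rays whose divisors meet.

(1) If $Q\not\to R$, then $R$ has type (II) and $D(Q)\cdot f_R\ge1$.

(2) If $Q+R$ is a face of Kodaira dimension 3, then $Q\to R$ or $R\to Q$.

(3) If $Q\to R$ and $R\not\to Q$, then all curves in $D(Q)\cap D(R)$ belong to $R$. If in addition $R$ has type (II), then $D(Q)\cdot R=0$.
\end{stm}

\begin{proof}
(1) The two divisors are different, and a curve in their intersection does not belong to $R$. Hence $R$ has type (II) and this curve meets $f_R$.

(2) Otherwise, by (1), the exceptional divisor $D(Q)+D(R)$ is non-negative on $f_Q$ and on $f_R$. This contradicts the negativity lemma.

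(3) The intersection of $N(D(Q))$ and $N(D(R))$ is the line spanned by $R$. So for type (II), a general fiber $f_R$ misses $D(Q)$.
\end{proof}

\begin{stm}{Lemma 1.4}
Let $D$ be double, with rays $R_1,R_2$. For $i=1,2$, let $Q_i\not\subset\sigma(D)$ be a ray such that $Q_i+R_i$ is a face of Kodaira dimension 3. Then at least one of the divisors $G_i=D(Q_i)$ is disjoint from $D$.
\end{stm}

\begin{proof}
Suppose that both meet $D$. Since $R_1\to R_2$ and $R_2\to R_1$, Lemma 1.3(2) gives $Q_i\to R_i$. In particular $Q_1\ne Q_2$. The faces $Q_1+R_1$ and $Q_2+R_2$ then meet only in $0$, so $G_1\cap G_2=\emptyset$. But $G_1$ contains a curve of $R_1$ by Lemma 1.3(3), and $G_2\cdot R_1>0$ by Lemma 1.3(1). This is a contradiction.
\end{proof}

Let $\cN$ be the class of Fano 3-folds which satisfy (D) and have no face of Kodaira dimension 1 or 2.

\begin{stm}{Lemma 1.5}
Let $X$ satisfy (D), and let $\varphi\colon X\to Y$ be the contraction of $\sigma(D)$. If no face containing $\sigma(D)$ has Kodaira dimension 1 or 2, then $Y\in\cN$.
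\end{stm}

\begin{proof}
Only (D) for $Y$ needs proof. A ray of $Y$ of Kodaira dimension 3 comes from a face $\tau\supset\sigma(D)$ with $\dim\tau=\dim\sigma(D)+1$ and $\kappa(\tau)=3$. It suffices to find a ray of $\tau$ with divisor $G\ne D$ such that $\varphi(G)$ is $\QQ$-Cartier.

If $\sigma(D)$ is a ray, take the other ray of $\tau$. Some divisor $G+cD$ vanishes on $\sigma(D)$, so $\varphi(G)$ is $\QQ$-Cartier. If $D$ is double, then $\tau$ is a cone over a polygon. Lemma 1.4, applied to the two sides adjacent to $\sigma(D)$, gives a divisor $G$ disjoint from $D$.
\end{proof}

\section*{CHAPTER 2. FANO 3-FOLDS WITHOUT SMALL RAYS}

\subsection*{1. The class $\cN$}

\begin{stm}{Theorem 2.1.1}
Let $X\in\cN$ and $\rho(X)=3$. Then $X$ has exactly three rays. They have type (II) and form a cycle $R_1\to R_2\to R_3\to R_1$. Their divisors $D_i$ satisfy $D_{i+1}\cdot R_i>0$ and $D_i\cdot R_{i+1}=0$. Every curve on $X$ meets $D_1\cup D_2\cup D_3$.
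\end{stm}

\begin{proof}
The Mori cone is a cone over a polygon. We call its 2-dimensional faces \emph{sides}. All sides have Kodaira dimension 3, and all rays are divisorial. The divisor of a ray takes both signs on $\NE(X)$. Therefore
\begin{equation}\tag{2.1}
\text{the divisor of a ray does not vanish identically on a side.}
\end{equation}
By (2.1) and Lemma 1.4, there are no double divisors.

\smallskip
\emph{Step 1. The divisors of two adjacent rays meet.}
Suppose that $R_1+R_2$ is a side and that the divisors $D_i=D(R_i)$ are disjoint. Let $Q_2,R_1,R_2,Q_1$ be consecutive rays, where possibly $Q_1=Q_2$, and put $G_i=D(Q_i)$. Since $D_1\cdot R_2=0$, (2.1) gives $D_1\cdot Q_1\neq0$. So $G_1$ meets $D_1$. Likewise $G_2$ meets $D_2$.

Let $H$ be a nef divisor cutting out $R_1+R_2$. The divisor $D_1+D_2$ is negative on both rays, so the exceptional locus of this side is $D_1\cup D_2$. Thus $H^3>0$, $H^2\cdot D_i=0$ and $H^2\cdot G_i>0$. It follows that in the basis $H,D_1,D_2$ of $N^1(X)$, the coefficient $\alpha_i$ of $H$ in $G_i$ is positive. We claim that
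\begin{equation}\tag{2.2}
Q_1\ne Q_2,\qquad G_1\cdot R_2=G_2\cdot R_1=0 .
\end{equation}

\emph{Case A: one of $R_1,R_2$, say $R_2$, has type (II).} Take a curve $C\subset D_2$ not belonging to $R_2$. Since $D_1\cdot C=0$, it does not belong to $R_1+R_2$, so $H\cdot C>0$. If $G_1$ missed $D_2$, we would have $G_1\equiv\alpha_1H+\beta D_1$ and hence $G_1\cdot C>0$, which is absurd. So $G_1$ meets $D_2$. Also $R_2\not\to Q_1$, because $D_1$ vanishes on $N(D_2)$ but not on $Q_1$. By Lemma 1.3, $Q_1\to R_2$ and $G_1\cdot R_2=0$. Then $Q_1\not\to R_1$, so $R_1$ has type (II) by Lemma 1.3(1). By symmetry, $Q_2\to R_1$ and $G_2\cdot R_1=0$. This gives (2.2).

\emph{Case B: both have type (I).} By Lemma 1.3(1), $Q_1\to R_1$ and $Q_2\to R_2$. The same lemma then shows that $G_1\cap D_2=G_2\cap D_1=\emptyset$. This gives (2.2).

By (2.2), $G_i\equiv\alpha_iH+\beta_iD_i$. Hence
\[
H\cdot G_1\cdot G_2=\alpha_1\alpha_2H^3>0,
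\]
and $G_1$ meets $G_2$. In Case A this is impossible, since the sides $Q_1+R_2$ and $Q_2+R_1$ meet only in $0$. In Case B there is no arrow between $Q_1$ and $Q_2$, so they are not adjacent by Lemma 1.3(2). Thus there is a fifth ray $T$. The divisor $D_2$ vanishes on $R_1$ and $Q_1$, and therefore not on $T$. So $D(T)$ meets $D_2$, and $T\to R_2$. In the same way $T\to R_1$, a contradiction.

\smallskip
\emph{Step 2.} By Step 1 and Lemma 1.3(2), every side carries an arrow. There are as many sides as rays, and at most one arrow starts at each ray. So the arrows form one cycle $R_1\to R_2\to\dots\to R_n\to R_1$ around the polygon, and all rays have type (II). By Lemma 1.3,
\[
a_i:=D_{i+1}\cdot f_{R_i}\ge1,\qquad D_i\cdot R_{i+1}=0 .
\]
If $n\ge4$, the sides $R_1+R_2$ and $R_3+R_4$ meet only in $0$, so $D_1\cap D_3=\emptyset$. Then $D_1$ vanishes on $R_2+R_3$, contrary to (2.1). Hence $n=3$.

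The non-zero effective divisor $a_1a_2D_1+a_2D_2+D_3$ vanishes on $R_1$ and $R_2$, so it is positive on $R_3$. The sum of its three cyclic analogues is an ample divisor supported on $D_1\cup D_2\cup D_3$.
\end{proof}

\begin{stm}{Theorem 2.1.2}
Every $X\in\cN$ has $\rho(X)\le3$.
\end{stm}

\begin{proof}
Take a counterexample with $\rho(X)$ minimal. All its rays are divisorial.

We first find a ray of type (II) whose divisor is not double. If $D$ is double or belongs to a ray of type (I), then all curves of $D$ lie in the face $\sigma(D)$. So two different divisors of these kinds are disjoint. But the divisor of any ray is positive on some other ray, and so meets its divisor. One of these two rays is as required.

Call this ray $R$. Let $\varphi\colon X\to Y$ be its contraction, and put $C=\varphi(D(R))$. By Lemma 1.5, $Y\in\cN$, so $\rho(Y)=3$ by minimality. Number the rays $\bar Q_1,\bar Q_2,\bar Q_3$ of $Y$ as in Theorem 2.1.1. They come from faces $R+Q_i$, and their divisors are $\bar G_i=\varphi(D(Q_i))$.

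We have $Q_i\not\to R$, since otherwise $\bar Q_i$ would have type (I). If $C$ meets $\bar G_i$, then $D(R)$ meets $D(Q_i)$, and Lemma 1.3(2) gives $R\to Q_i$. Thus
\[
C\cap\bar G_i\neq\emptyset\quad\Longrightarrow\quad C\in\bar Q_i .
\]
By Theorem 2.1.1, $C$ meets some $\bar G_i$. So $C\in\bar Q_i$, and then $\bar G_{i+1}\cdot C>0$. Hence also $C\in \bar Q_{i+1}$, a contradiction.
\end{proof}

\subsection*{2. Faces of Kodaira dimension two}

In this section and the next, $X$ is a $\QQ$-factorial Fano 3-fold without small rays. A prime divisor which is negative on a ray is then the divisor of that ray. So a linear system without fixed components is nef.

\begin{stm}{Lemma 2.2.1}
If $\rho(X)\ge6$, then $X$ has a face of Kodaira dimension 2.
\end{stm}

\begin{proof}
Suppose not. By Theorem 2.1.2 there is a face $\Phi$ with $\kappa(\Phi)=1$. It is unique. Indeed, if nef divisors $P,P'$ cut out two such faces, then $(P+P')^3=0$, and by (1.1) the divisor $P+P'$ cuts out a face of Kodaira dimension 2.

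Take a ray $R\not\subset\Phi$. It is divisorial, and by Lemma 1.5 the contraction of $\sigma(D(R))$ gives a 3-fold $Y\in\cN$. So $\rho(X)\le\rho(Y)+2\le5$.
\end{proof}

Let $h\colon X\to S$ be the contraction of a face $\sigma$ with $\kappa(\sigma)=2$. Its general fiber is $\ell\simeq\PP^1$, with $-K_X\cdot\ell=2$. We call $\sigma$ a \emph{conic face} if $\ell$ lies in its relative interior. Every face of Kodaira dimension 2 contains a conic face, namely the smallest face containing $\ell$. A \emph{negative curve} on $S$ is an irreducible curve with negative self-intersection.

\begin{stm}{Lemma 2.2.2}
Let $h\colon X\to S$ be the contraction of a conic face $\sigma$, and put $k=\dim\sigma-1$.

(1) All fibers of $h$ are 1-dimensional, and $S$ is $\QQ$-factorial.

(2) If $k>0$, then $\sigma$ has exactly $2k$ rays. They have type (II), with fibers $f_i,f_i'$ and distinct divisors $D_i,D_i'$, $1\le i\le k$. We have $f_i+f_i'\equiv\ell$ and $D_i+D_i'=h^*B_i$, where $B_1,\dots,B_k$ are disjoint irreducible curves.

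(3) For any other irreducible curve $A\subset S$, the divisor $h^*A$ is prime. If $A^2<0$, then $h^*A$ is the divisor of a ray $R_A\not\subset\sigma$ of type (II), the plane $N(h^*A)$ is spanned by $\ell$ and $R_A$, and $A$ misses all $B_i$.

(4) If $\rho(S)\ge3$, then $\NE(S)$ is generated by negative curves, and $k=0$.
\end{stm}

\begin{proof}
Suppose that $h^{-1}(s)$ contains a divisor. Pull back the system of hyperplane sections through $s$, and write it as $M+E$, where $M$ has no fixed components and $E\ne0$ is supported over $s$. The divisor $M$ is nef and $M\cdot\ell=0$. So $M$ vanishes on $\sigma$, and hence so does $E$. A multiple of $E$ is then the pull-back of an effective Cartier divisor, which is absurd. Thus the fibers are 1-dimensional.

Over a general hyperplane section of $S$ we get a non-singular surface with relatively ample anticanonical class. So the fiber over a general point of any curve on $S$ is reduced. It is either $\PP^1$ or a pair of $(-1)$-curves of that surface.

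Let $k>0$ and let $R$ be a ray of $\sigma$. Since $\ell\notin R$, the ray is divisorial. Its divisor $D$ maps onto a curve $B$. So $R$ has type (II), and all curves of $D$ contracted by $h$ belong to $R$. The fiber over a general point of $B$ is therefore $f+f'$ with $f=f_R$ and $D\cdot f'=1$. The curves $f'$ sweep out a divisor $D'\neq D$ with $D'\cdot f'=-1$. So $D'$ is the divisor of a ray of $\sigma$, and this ray contains $f'$. In this way the rays of $\sigma$ fall into pairs lying over distinct curves $B_i$.

For any $k$, pull back a curve $A$ over the non-singular locus of $S$ and take the closure. The resulting divisor vanishes on $\ell$ and on all $f_i,f_i'$. So it is a pull-back, and $A$ is $\QQ$-Cartier. This proves (1).

A component of a fiber over $B_i\cap B_j$, $i\neq j$, would belong to two different rays. Hence the $B_i$ are disjoint. Intersecting with the $D_j$, we see that $\ell$ and the $f_i$ form a basis of the span of $\sigma$. So the number of pairs is $k$. This proves (2).

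Let $A$ be as in (3), and let $G$ be a component of $h^*A$. It is non-negative on $\sigma$ and vanishes on $\ell$, so it vanishes on $\sigma$. Thus $G$ is a union of fibers, and $G=h^*A$. If $A^2<0$, then $G$ is negative on a ray $R_A\not\subset\sigma$. So $G=D(R_A)$, and $N(G)$ is spanned by $\ell$ and $R_A$. This plane contains no $f_i$ or $f_i'$, so $A\cap B_i=\emptyset$.

If $\rho(S)\ge3$, the contraction of every ray of $S$ is birational by (1.1). So every ray is spanned by a negative curve. By (2) and (3), a curve $B_i$ would be non-positive on all of them, which is impossible.
\end{proof}

\begin{stm}{Proposition 2.2.3}
If $\rho(X)\ge6$, then $X$ has a ray of Kodaira dimension 2.
\end{stm}

\begin{proof}
Suppose not. Then all rays are divisorial, and every conic face has $k>0$. By Lemma 2.2.2(4), its base has $\rho(S)\le2$. If $\rho(S)=1$, then $k\le1$ and $\rho(X)\le3$. Therefore
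\begin{equation}\tag{2.3}
\text{every conic face has codimension 2 and } 2k \text{ rays, where } k=\rho(X)-3\ge3 .
\end{equation}

By Lemma 2.2.1 a conic face $\sigma$ exists. We use the notation of Lemma 2.2.2. The three non-zero classes $B_1,B_2,B_3$ are pairwise orthogonal in the hyperbolic plane $N^1(S)$. This forces $B_1^2=0$, and all $B_i$ are proportional. They span one ray of $\NE(S)$ and are positive on the other. By Lemma 2.2.2(3) the other ray contains no negative curve, so it is isotropic too. In particular all curves on $S$ are nef.

Let $P=h^*B_1$, and let $P'$ be the pull-back of a rational generator of the other ray. These divisors are nef, and they vanish together exactly on $\sigma$. The class $P\cdot P'$ is a positive multiple of $\ell$, and
\[
P^2\equiv P'^2\equiv P\cdot D_i\equiv P\cdot D_i'\equiv0 .
\]

Let $\cG$ be the set of rays on which $P$ is positive. Take a ray in $\cG$, with divisor $G$ and fiber $g$. The divisor $G$ is not nef and is none of the $D_i,D_i'$. By Lemma 2.2.2(3) it dominates $S$, so $P\cdot P'\cdot G>0$. Thus the ray has type (II), and $P|_G$, $P'|_G$ span the two isotropic lines of Lemma 1.1(2). Since $P\cdot g>0$, we get
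\[
P'\cdot g=0 .
\]
It follows that $P'\cdot G$ is a positive multiple of $g$. Similarly, $P'\cdot D_i$ is a positive multiple of $f_i$. Consequently
\begin{equation}\tag{2.4}
G\cdot f_i\ge1\iff P'\cdot G\cdot D_i>0\iff D_i\cdot g\ge1 .
\end{equation}

\emph{Step 1. The set $\cG$ has at least three elements.}
Choose one divisor from each pair $\{D_i,D_i'\}$ and call it $D_i$. There are $2^k$ choices. The divisor $-K_X+\sum D_i$ is nef by Lemma 1.1. Let $s\ge0$ be maximal such that
\[
H=-K_X+\sum D_i-sP
\]
is nef. Then $H\cdot f_i=0$ and $H\cdot f_i'=H\cdot\ell=2$. Moreover $H$ vanishes on some ray of $\cG$. Let $G$ and $g$ be its divisor and fiber.

Suppose that $H^2\cdot P'=0$ for some choice. Then $H$ is not big, and $(H+P')^3=0$. The face cut out by $H+P'$ has codimension at least 2, so its Kodaira dimension is 2. By (2.3) it is a conic face and has $2k$ rays. Only $k$ of these lie in $\sigma$, and the other $k\ge3$ belong to $\cG$.

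Suppose now that $H^2\cdot P'>0$ for all choices. If $G\cdot f_i\ge1$, then (2.4) gives $(G+D_i)^2\cdot P'\ge0$, while $H\cdot(G+D_i)\cdot P'=0$. This contradicts the Hodge index theorem on a general fiber of the morphism defined by $P'$. Hence $G\cdot f_i=0<G\cdot f_i'$ for all $i$. So the ray determines the choice, and $\cG$ has at least $2^k$ elements.

\smallskip
\emph{Step 2.} For a ray in $\cG$ with divisor $G$, let $\gamma_G$ be the multiple of $P\cdot G$ with $P'\cdot\gamma_G=1$. Let $D$ be one of the $D_i,D_i'$. Since $D\cdot P\cdot G=0$, the class $D|_G$ is a multiple of $P|_G$. If $D\cdot g>0$, then $D\cdot G$ is a positive multiple of $\gamma_G$. In that case
\begin{equation}\tag{2.5}
\gamma_G\text{ is the unique class in }N(D)\text{ with }D\cdot\gamma_G=0,\ \ P'\cdot\gamma_G=1 .
\end{equation}
For each $i$, at least one of $D_i,D_i'$ is positive on $g$.

By Step 1, one of $D_1,D_1'$ is positive on two different rays of $\cG$. Let $G,G^*$ be their divisors. By (2.5), $\gamma_G=\gamma_{G^*}$; call this class $\gamma$. The planes $N(G)$ and $N(G^*)$ are different, because $P'$ cuts out different rays in them. So they meet in the line spanned by $\gamma$. Hence $P\cdot G\cdot G^*=0$, that is, $G\cdot\gamma=0$.

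Rename the divisors so that $D_i\cdot g\ge1$ for all $i$. Then $G\cdot f_i\ge1$ by (2.4). Put $M_i=G+D_i$, so that $M_i\cdot\gamma=0$. On $N(G)=\langle g,\gamma\rangle$ the divisor $M_i$ is a non-negative multiple of $P$. On $N(D_i)=\langle f_i,\gamma\rangle$ it is a non-negative multiple of $G$. So $M_i$ is non-negative on the rays with divisor $G$ or $D_i$, and hence it is nef.

Put $M=\sum M_i$. We have $M\cdot P\cdot G=0$ and $P\cdot D_i\equiv0$, so $M^2\cdot P=0$, and $M$ is not big. The $M_i$ are linearly independent, as one sees by intersecting with $\ell$ and the $f_j$. Thus $M$ cuts out a face of codimension at least $k\ge3$ and of Kodaira dimension 2. A conic face inside it contradicts (2.3).
\end{proof}

\subsection*{3. A finite morphism to a product}

\begin{stm}{Theorem 2.3.1}
Let $\rho(X)\ge6$, and let $h\colon X\to S$ be the contraction of a ray of Kodaira dimension 2. There is a contraction $p\colon X\to\PP^1$ which contracts all rays $R_A$ and makes $(h,p)\colon X\to S\times\PP^1$ finite. Moreover $\rho(X)\le10$.
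\end{stm}

\begin{proof}
We have $\rho(S)\ge5$. The divisor $G$ of a ray has $\dim N(G)\le2$, so it does not dominate a surface of Picard number $\rho(S)$. By Lemma 2.2.2(3), the divisorial rays are therefore exactly the rays $R_A$ of the negative curves $A$.

The ray of $\ell$ is the only other ray. Indeed, a second ray $R$ of Kodaira dimension 2 would have $h_*R\ne0$ and $h^*A\cdot R\ge0$ for all $A$. The negative curves span $N^1(S)$, so $h^*A\cdot R>0$ for one of them. Then $h^*A$ would dominate the base of $R$, which we have just excluded.

Define $\Theta\in N^1(S)_\QQ$ by $4\,\Theta\cdot L=K_X^2\cdot h^*L$ for all $L\in N^1(S)$, and put
\[
M=-K_X-h^*\Theta .
\]
Then $M\cdot\ell=2$, and $M^2\cdot h^*L=0$ for all $L$. So for a negative curve $A$, the class $M|_{h^*A}$ is isotropic. The two isotropic lines on $h^*A$ consist of the classes vanishing on $\ell$ and of those vanishing on $R_A$. Hence $M\cdot R_A=0$, and $M$ is nef.

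Since $M^2\cdot h^*L=0$ for all $L$, the divisor $M$ is not big and $M^2\equiv c\ell$ for some $c$. Then $2c=M^3=0$. So $M$ defines a contraction $p$ onto a curve, which is $\PP^1$ because $H^1(X,\mathcal O_X)=0$. No curve is contracted by both $h$ and $p$.

A general fiber $F$ of $p$ is a non-singular del Pezzo surface, finite over $S$. Hence $\rho(X)-1=\rho(S)\le\rho(F)\le9$.
\end{proof}

To compute the degree of $(h,p)$ we use three known results.

\smallskip
(i) If $X$ is a terminal 3-fold, $h\colon X\to S$ is a contraction with 1-dimensional fibers and $-K_X$ is $h$-ample, then $S$ has Du Val singularities \cite[Theorem 1.2.7]{MP}.

(ii) An indefinite rational quadratic form of rank at least 5 represents zero (Meyer's theorem, \cite[Chapter IV]{Se}).

(iii) Let an involution of a non-singular rational surface $F$ fix a curve $C$, possibly empty, and $\nu$ isolated points. Then $\nu=4+K_F\cdot C$. This is the holomorphic Lefschetz formula \cite{AS}.

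\begin{stm}{Theorem 2.3.2}
In Theorem 2.3.1, assume that $X$ is terminal. Then either $(h,p)$ is an isomorphism and $S$ is a non-singular del Pezzo surface, or $\rho(X)=6$ and $(h,p)$ is a double cover of the kind (a) or (b) of Basic Theorem 2.
\end{stm}

\begin{proof}
Put $r=\rho(S)\ge5$. Let $\pi\colon F\to S$ be the restriction of $h$ to a general fiber of $p$. Its degree $n$ is the degree of $(h,p)$. If $n=1$, both morphisms are isomorphisms. So assume $n\ge2$. We have $-K_F\equiv\pi^*\Theta$. Hence the ramification divisor of $\pi$ is
\[
C\equiv\pi^*(-K_S-\Theta).
\]

\emph{Step 1. Negative curves.} Let $A$ be a negative curve. Since $p$ contracts $R_A$, the divisor $\pi^*A$ is a reduced union of general fibers $g$ of $R_A$. These are disjoint $(-1)$-curves on $F$; let $m_A$ be their number. They are numerically equivalent on $X$, so they map to $A$ with the same degree $d_A$. Thus
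\[
n=m_Ad_A,\qquad A^2=-1/d_A,\qquad \Theta\cdot A=1/d_A .
\]
No $g$ is a component of $C$. As the negative curves generate $\NE(S)$, the class $-K_S-\Theta$ is nef. So $C$ is nef and $-K_S$ is ample. By (i), $S$ is a Du Val del Pezzo surface. The strict transform of $A$ on the minimal resolution is then a $(-1)$-curve, so $-K_S\cdot A=1$.

\smallskip
\emph{Step 2. A fibration of $S$.} We use a reflection argument familiar from K3 surfaces. The lattice $\Lambda=\operatorname{Pic}F\cap\pi^*N^1(S)$ has signature $(1,r-1)$. By (ii) it contains an element $x$ with $x^2=0$ and $-K_F\cdot x>0$. Choose $x$ with $-K_F\cdot x$ minimal. The reflection in $\pi^*A$ sends $x$ to $x+2(x\cdot g)\pi^*A$. It preserves $\Lambda$ and each half of the light cone, so minimality gives $x\cdot g\ge0$.

Thus $x$ comes from a nef isotropic class on $S$. This class is semiample, since its pull-back to $X$ is. It defines a contraction $q\colon S\to\PP^1$, whose general fiber $\Gamma\simeq\PP^1$ has $-K_S\cdot\Gamma=2$.

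Let $A,A'$ be two components of a fiber of $q$ which meet. They are negative curves. The positive numbers $\pi^*A'\cdot g$ and $\pi^*A\cdot g'$ are integers, so $A+A'$ is nef. By Zariski's lemma it is proportional to the whole fiber. Comparing anticanonical degrees, we see that it equals the fiber. It follows that $A^2=A'^2$ and $\Theta\cdot\Gamma=2/d_A$.

Hence $q$ has exactly $r-2$ reducible fibers, each with two components. All these components have the same invariants $d_A=d$ and $m_A=m$.

\smallskip
\emph{Step 3. Two inequalities.} Choose one component $A_j$ in each reducible fiber. Contracting them gives a rational Du Val surface of Picard number 2, so
\[
8\ge\Bigl(K_S-d\sum A_j\Bigr)^2=K_S^2+(r-2)d .
\]
On $F$, the divisors $\pi^*A_j$ consist of $(r-2)m$ disjoint $(-1)$-curves. All of them are orthogonal to the pull-back of $N^1$ of the contracted surface. So $2+(r-2)m\le\rho(F)\le9$. Therefore
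\[
(r-2)d\le7,\qquad(r-2)m\le7 .
\]
Since $md=n\ge2$, we get $r=5$ and $d,m\le2$.

Note also the following. If $n=2$, then $S$ is the quotient of $F$ by an involution with fixed curve $C$. Its singular points are $\nu$ nodes, and $K_S^2=10-r-\nu=5-\nu$.

\smallskip
\emph{Step 4. The case $d=2$.} A reducible fiber of $q$ pulls back to $m$ disjoint reduced pairs $g+g'$ with $g\cdot g'=1$. So in the Stein factorization $F\to B\to\PP^1$ of $q\pi$, the second map has degree $m$. A general fiber of $F\to B$ therefore maps onto $\Gamma$ with degree 2. This gives an involution $\iota$ of $F$ over both $S$ and $B$. It is biregular because $F$ is finite over $S$.

The involution preserves each $g$ and $g'$. It is non-trivial on them, since they are not components of $C$. So the $3m$ points $g\cap g'$ are isolated fixed points. By (iii), $3m\le\nu\le4$. Hence $m=1$ and $n=2$.

Now $C\cdot g=2(-K_S-\Theta)\cdot A=1$, so $C\neq0$. By (iii), $\nu=3$ and $-K_F\cdot C=1$. In particular $K_S^2=2$. The number $C^2$ is non-negative and odd, so the Hodge index theorem gives $C\equiv-K_F$. Thus $-K_S\equiv2\Theta$ and $2C\equiv\pi^*(-K_S)$. So the branch curve of $\pi$ has class $-K_S$. The branch divisor of $(h,p)$ meets a general line $\{s\}\times\PP^1$ in two points, because $\ell$ is rational. This is case (b).

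\smallskip
\emph{Step 5. The case $d=1$, $m=n=2$.} The nef class $-K_S-\Theta$ vanishes on $\Gamma$, so $C^2=0$. Hence $\delta=-K_F\cdot C=-\pi^*K_S\cdot C$ is even. By (iii), $K_S^2=1+\delta$, and so
\[
K_F^2=(\pi^*K_S+C)^2=2(1+\delta)-2\delta=2 .
\]
Consider the anticanonical double cover $F\to\PP^2$. Its own involution fixes a curve of positive square, so it differs from the involution of $\pi$. The latter therefore acts non-trivially on $\PP^2$, and $C$ maps into its fixed line. So $-K_F-C$ is effective. If $\delta>0$, this forces $\delta=2$ and $C\sim-K_F$, contrary to $C^2=0$.

Hence $C=0$, $\nu=4$ and $K_S^2=1$. The branch divisor of $(h,p)$ misses a general $S\times\{t\}$, so it consists of two such fibers. This is case (a).
\end{proof}

\subsection*{4. Examples}

We first construct a 3-fold realizing the triangle of Theorem 2.1.1. Let $(\CC^*)^3$ act on seven coordinates with the weights given by the columns below.
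\[
\begin{array}{ccccccc}
x_1&x_2&x_3&u_1&u_2&u_3&w\\ \hline
1&0&0&-1&2&0&1\\
0&1&0&0&-1&2&1\\
0&0&1&1&0&-1&0
\end{array}
\]
Let $\Omega\subset\CC^6$ be the open set where none of the pairs $(x_1,u_2)$, $(x_2,u_3)$, $(x_3,u_1)$ is zero. For general constants $c_j$ put
\[
\Psi=c_1x_1^2x_2^2+c_2u_2x_2^3+c_3u_3x_1^2x_3+c_4u_1u_3x_1^3+c_5u_2u_3x_2x_3+c_6(u_1u_2u_3)^2 .
\]
This polynomial has weight $(2,2,0)$. Let $\hat X\subset\Omega\times\CC$ be the hypersurface $w^2=\Psi$.

\begin{stm}{Proposition 2.4.1}
The quotient $X=\hat X/(\CC^*)^3$ is a $\QQ$-factorial terminal Fano 3-fold with $\rho(X)=3$, and $X\in\cN$. Its singular points are $2\times\frac12(1,1,1)$, $2\times\frac13(1,1,2)$ and $\frac14(1,1,3)$.
\end{stm}

\begin{proof}
Let $e_i$ and $\delta_i$ be the weights of $x_i$ and $u_i$. We have
\[
2e_1=\delta_2+e_2,\qquad 2e_2=\delta_3+e_3,\qquad e_3=\delta_1+e_1,
\]
\begin{equation}\tag{2.6}
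3e_1=\delta_1+2\delta_2+\delta_3,\qquad 3e_2=2\delta_1+\delta_2+2\delta_3,\qquad 3e_3=4\delta_1+2\delta_2+\delta_3 .
\end{equation}
Choose one variable from each of the three pairs. By these relations, their weights generate a cone containing the positive octant. Conversely, the $i$-th pair consists of the only coordinates of $\CC^6$ with positive $i$-th weight. So for every character in the open octant, $\Omega$ is both the stable and the semistable locus. Thus $T=\Omega/(\CC^*)^3$ is a projective simplicial toric 3-fold with class group $\mathbb Z^3$, on which the open octant consists of ample classes. The morphism $X\to T$ is finite of degree 2.

\emph{Singularities.} The six monomials of $\Psi$ vanish together on $\Omega$ only where $x_1=x_2=u_1=0$. There $\partial\Psi/\partial x_2=c_5u_2u_3x_3\neq0$. By Bertini's theorem, $\hat X$ is non-singular.

An element $(t_1,t_2,t_3)$ with a fixed point acts trivially on one variable of each pair. The non-trivial elements with this property are
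\[
(1,-1,1),\quad(-1,1,1),\quad(\pm i,-1,1),\quad(-1,1,-1),\quad(\omega,\omega^2,\omega),
\]
where $\omega$ is a primitive cube root of unity. Their fixed loci in $\hat X$ are as follows.
\begin{itemize}
\item For $(1,-1,1)$ we get $x_2=u_2=w=c_3x_3+c_4u_1x_1=0$. This is one orbit, giving a point $\frac12(1,1,1)$.
\item For $(-1,1,1)$ we get $x_1=u_1=w=x_2(c_2x_2^2+c_5u_3x_3)=0$, which is two orbits. The orbit with $x_2\ne0$ gives a point $\frac12(1,1,1)$. The other is the fixed locus of $(\pm i,-1,1)$. The element $(i,-1,1)$ acts on the transversal coordinates $x_1,u_1,w$ by $(i,-i,-i)$, giving a point $\frac14(1,1,3)$.
\item For $(-1,1,-1)$ we would need $x_1=x_3=u_3=w=0$. But then $\Psi=c_2u_2x_2^3\neq0$, so there are no fixed points.
\item For $(\omega,\omega^2,\omega)$ we get $x_1=x_2=x_3=0$ and $w^2=c_6(u_1u_2u_3)^2$. This gives two points $\frac13(1,1,2)$.
\end{itemize}
So $X$ has the stated terminal quotient singularities, and it is $\QQ$-factorial. By adjunction, $-K_X$ is the sum of the seven weights minus $(2,2,0)$. This equals $(1,1,1)$, which is ample.

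\emph{Picard number.} The divisors $D_i=\{u_i=0\}$ on $X$ are irreducible. Indeed, $\Psi|_{u_i=0}$ has degree one in one of the variables, so it is not a square. The complement of $D_1\cup D_2\cup D_3$ is the quotient by a group of order 3 of the hypersurface $U\subset\CC^4$ given by
\[
w^2=c_6+c_1x_1^2x_2^2+c_2x_2^3+c_4x_1^3+x_3y,\qquad y=c_3x_1^2+c_5x_2 .
\]
The subset $y\ne0$ of $U$ is isomorphic to an open subset of $\CC^3$. The divisor $y=0$ is a cylinder over a curve $w^2=c_6+c_4x_1^3+cx_1^6$, which is irreducible for general constants. So $U$ has trivial class group. Hence $D_1,D_2,D_3$ span $N^1(X)$, and $N^1(X)=N^1(T)$ has dimension 3.

\emph{Rays and faces.} The coordinate $x_3$ has no zeros on $D_1$, so $e_3$ is numerically trivial on $D_1$. The coordinates $x_2,u_3$ have no common zeros, so $e_2\cdot(2e_2-e_3)\equiv0$. It follows that $(e_2+e_3)^2\cdot D_1=0$. In the same way,
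\[
(e_3+e_1)^2\cdot D_2=(e_1+e_2)^2\cdot D_3=0 .
\]
So the nef cone of $X$ is exactly the octant, and its three rays of curves contract the divisors $D_1,D_2,D_3$. By (2.6), every $e_i$ lies in the interior of the effective cone. So every non-zero nef class is big, and no face has Kodaira dimension 1 or 2.
\end{proof}

\begin{stm}{Proposition 2.4.2}
Both cases (a) and (b) of Basic Theorem 2 occur.
\end{stm}

\begin{proof}
(a) This 3-fold is one of those of Bayle \cite{B} and Sano \cite{Sa}. Let $F\subset\PP(1,1,1,2)$ be the surface $w^2=f_4(x,y,z)$, where $f_4$ is a general quartic which is even in $z$. The involution $(z,w)\mapsto(-z,-w)$ has exactly four fixed points. The quotient $S$ has degree 1 and four nodes, so $\rho(S)=5$. Let $X$ be the quotient of $F\times\PP^1$ by the product of this involution and an involution of $\PP^1$. It is a Fano 3-fold with eight points $\frac12(1,1,1)$, and $\rho(X)=6$.

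(b) Let $S\subset\PP(1,2,2,3)$ be the surface $w^2=f_3(x^2,v,z)$, where $f_3$ is a general cubic form. It has three nodes, at $x=w=0$. Also $-K_S=\mathcal O(2)$, $K_S^2=2$ and $\rho(S)=5$. Let $X$ be the double cover
\[
y^2=b_0s^2+b_1st+b_2t^2
\]
of $S\times\PP^1$. Here $y$ has bidegree $(1,1)$, and the $b_j$ are general linear combinations of $x^2,v,z$. By Bertini's theorem, the only singularities of $X$ are six points $\frac12(1,1,1)$, at $x=w=y=0$. The class $-K_X=(1,1)$ is ample.

The complement of the ample divisor $Z=\{y=0\}$ is an affine 3-fold with quotient singularities. By Poincar\'e duality, $H^2_c(X\setminus Z,\QQ)=0$. So $H^2(X,\QQ)$ injects into $H^2(Z,\QQ)$, on which the covering involution acts trivially. Hence $\rho(X)=\rho(S\times\PP^1)=6$.

In both cases the finite morphism $X\to S\times\PP^1$ identifies the two Mori cones. The product has no small rays, so $X$ has none.
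\end{proof}

The last two examples concern the hypotheses of the Basic Theorems.

\begin{exm}{Example 2.4.3 (small rays)}
Blow up the three non-singular coordinate points of $\PP(1,1,1,2)$. Let $H$ be the pull-back of $\mathcal O(1)$ and $E_i$ the exceptional divisors. The nef classes are $aH-\sum m_iE_i$ with $0\le m_i\le a/2$, and $-K=5H-2\sum E_i$ is ample. The cube of such a class is $a^3/2-\sum m_i^3\ge a^3/8$. So this terminal Fano 3-fold has $\rho=4$ and no face of Kodaira dimension 1 or 2.

Next let $v_0,\dots,v_3$ be the primitive generators of the fan of $\PP^3$. The ten vectors $v_i$ and $v_i+v_j$, $i<j$, are the vertices of a simplicial polytope. It defines a $\QQ$-factorial toric Fano 3-fold with four points $\frac12(1,1,1)$ and $\rho=7$; compare \cite{K}. It is not a product.
\end{exm}

\begin{exm}{Example 2.4.4 (non-isolated singularities)}
Let $n\ge2$ and let $p>n^2$ be a prime. The vectors $(-1,0)$, $(0,-1)$ and $(i,p-i^2)$, $1\le i\le n$, define a toric log del Pezzo surface $\Sigma$ with $\rho=n$. No two of them are opposite, so all non-zero nef classes on $\Sigma$ are big. The invariant curve $Y$ corresponding to $(-1,0)$ is nef.

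In the quotient construction of $\Sigma$, add a second coordinate with the same weight as $Y$. We obtain a $\QQ$-factorial toric 3-fold with the same class group, nef cone and effective cone as $\Sigma$. Its anticanonical class $-K_\Sigma+Y$ is ample. On each ray exactly one invariant divisor is negative, so all rays are divisorial. Thus $\rho$ is unbounded in Basic Theorem 1 if arbitrary log terminal singularities are allowed.
\end{exm}

\subsection*{5. Proofs of the Basic Theorems}

A 3-fold as in Basic Theorem 1 belongs to $\cN$. So statements (1), (2) and (3) of that theorem follow from Theorem 2.1.2, Theorem 2.1.1 and Proposition 2.4.1 respectively.

For Basic Theorem 2 we may assume $\rho(X)\ge6$. Proposition 2.2.3 gives a ray of Kodaira dimension 2. Then Theorem 2.3.1 gives (1), and Theorem 2.3.2 gives (2) and (3). The products of $\PP^1$ with non-singular del Pezzo surfaces are Fano and have no small rays. The two remaining cases occur by Proposition 2.4.2.

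The Corollary follows from the two theorems, and its sharpness from Propositions 2.4.1 and 2.4.2. \qed

\end{document}
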